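\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\wh}{\widehat}
\newcommand{\cmp}{\mathrel{\top}}

\title{Modal Companions of Superfundamental Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holliday and Massas proved that the G\"odel-McKinsey-Tarski and Goldblatt translations embed fundamental logic, and each of its canonical extensions, into extensions of ortho-$\mathsf{S4}$ and of intuitionistic $\mathsf{KTB}$, respectively. We prove this for all extensions of fundamental logic, canonical or not. We then show that fundamental logic has continuum many maximal companions of each kind, hence no greatest one, and that the Blok-Esakia map is not an isomorphism for any choice of orthomodal base logic. These results settle the three questions posed by Holliday and Massas. Finally, we characterize the extensions of fundamental logic that do have a greatest orthomodal companion, and we prove a Blok-Esakia theorem above each of them.
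\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The embedding of intuitionistic logic into $\mathsf{S4}$ \citep{MT} was the first step toward a correspondence between two whole lattices of logics. \citet{DL} showed that every superintuitionistic logic has a modal companion. \citet{Blok} and \citet{Esakia} showed that each has a greatest companion, and that passing to it is an isomorphism onto the lattice of extensions of $\mathsf{Grz}$. This paper determines how much of that theory holds for \emph{fundamental logic} $\mathsf F$, a common weakening of orthologic and $\to$-free intuitionistic logic introduced by \citet{H23}.

The first step was taken by \citet[Thms.~1.1--1.2]{HM}. They proved that the G\"odel-McKinsey-Tarski translation $\mu$ embeds $\mathsf F$ into $\mathsf{OS4}$, the orthological version of $\mathsf{S4}$, and that the translation $\gamma$ of \citet{Goldblatt} embeds $\mathsf F$ into $\mathsf{FSTB}$, an intuitionistic version of $\mathsf{KTB}$. For a \emph{superfundamental} logic $\mathsf L$, that is, an extension of $\mathsf F$, let $\mu^*(\mathsf L)$ and $\gamma^*(\mathsf L)$ be the results of adding the translations of $\mathsf L$ to these two modal logics. Their Theorem~6.3 extends both embeddings to $\mathsf L$ when $\mathsf L$ is canonical. They ask whether canonicity can be dropped (Question~1), whether $\mathsf F$ has a greatest orthomodal companion (Question~2), and whether such a companion would yield a Blok-Esakia isomorphism (Question~3). Our first three theorems answer these questions. Below, $\mathsf G_3$ is the logic of the three-element Heyting algebra.

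\begin{theorem}\label{A}
For every superfundamental logic $\mathsf L$, $\mu$ is a full and faithful translation of $\mathsf L$ into $\mu^*(\mathsf L)$, and $\gamma$ is a full and faithful translation of $\mathsf L$ into $\gamma^*(\mathsf L)$, and even into $\gamma^*(\mathsf L)\oplus\mathsf G_3$.
\end{theorem}

\begin{theorem}\label{B}
Fundamental logic has exactly $2^{\aleph_0}$ maximal orthomodal companions and exactly $2^{\aleph_0}$ maximal $\mathsf{FSTB}$-companions. In particular, it has no greatest companion of either kind.
\end{theorem}

\begin{theorem}\label{C}
There is no extension $\mathsf M$ of $\mathsf{OS4}$ such that $\mathsf L\mapsto\mathsf M\oplus\mu^*(\mathsf L)$ is a bijection from the superfundamental logics to the extensions of $\mathsf M$.
\end{theorem}

\noindent Questions 2 and 3 can be asked with any superfundamental logic in place of $\mathsf F$, and our fourth theorem answers them in that generality. It uses two elementary notions, \emph{tame} lattices and \emph{tight} homomorphisms (Definition~\ref{tame}), neither of which mentions modalities.

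\begin{theorem}\label{D}
A superfundamental logic $\mathsf L$ has a greatest orthomodal companion iff the following holds:
\begin{itemize}
\item[$(\dagger)$] every subdirectly irreducible lattice for $\mathsf L$ that is not an ortholattice is tame and is the image, under a tight homomorphism, of a fundamental lattice validating all admissible rules of $\mathsf L$.
\end{itemize}
If the greatest companion $\mathsf M$ exists, then $\mathsf L_1\mapsto\mathsf M\oplus\mu^*(\mathsf L_1)$ is an isomorphism from the lattice of extensions of $\mathsf L$ onto the lattice of extensions of $\mathsf M$.
\end{theorem}

Our main tool is a representation in which a given fundamental lattice is the \emph{entire} lattice of fixpoints of a modal algebra. In \citealt{HM}, the fixpoints form a completion of the given lattice, which is why canonicity is assumed there. The frames we use are variants of those of \citet[Thms.~4.24, 4.30]{H23}, with openness symmetrized as in \citealt{HM}. What we add is a parameter selecting the points of the frame, together with the observation that finitely described sets of points already form a modal algebra. Using such sets in place of a full complex algebra follows the classical McKinsey-Tarski construction.

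Among related work, \citet{Almeida} studies Blok-Esakia questions for general translations and for the classical Goldblatt translation, and \citet{BC} show that the Blok-Esakia theorem fails for monadic intuitionistic logic. Work of Zhicheng Chen, reported in \citealt{HM}, extends the two embeddings of $\mathsf F$ to a language with a conditional, which we do not consider.

Section~\ref{prelim} fixes notation and states the results we rely on. Sections~\ref{secA}--\ref{secD} contain the proofs of Theorems~\ref{A}--\ref{D}, in that order, and Section~\ref{concl} records what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Algebras}

\begin{definition}
A \emph{fundamental lattice} is a bounded lattice with an operation $\neg$ such that $a\wedge\neg a=0$, and $a\le\neg b$ iff $b\le\neg a$. An element $a$ is \emph{regular} if $\neg\neg a=a$ and \emph{dense} if $\neg a=0$. An \emph{ortholattice} is a fundamental lattice all of whose elements are regular.
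\end{definition}

In a fundamental lattice, $\neg$ is antitone, $a\le\neg\neg a$, and $\neg(a\vee b)=\neg a\wedge\neg b$. Every $\neg a$ is regular and every $a\vee\neg a$ is dense. If $A$ is an ortholattice with top $e\ne0$ and complement $a\mapsto a^*$, then $A\oplus1$ is the fundamental lattice obtained by adding a new top $1$, with $\neg0=1$, $\neg1=0$, and $\neg a=a^*$ otherwise. Identifying $1$ with $e$ gives a homomorphism $A\oplus1\to A$, the \emph{collapse}.

\begin{definition}
An \emph{\textbf{OS4}-lattice} is an ortholattice $O$, whose complement we write as $x'$, with an operation $\Box$ that preserves finite meets (including $1$) and satisfies $\Box\Box x=\Box x\le x$. We put $\dia x=(\Box(x'))'$. Fixpoints of $\Box$ are \emph{open}, and their complements are \emph{closed}. The open elements form a bounded sublattice, which is a fundamental lattice $\rho O$ under $\neg a:=\Box(a')$.
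\end{definition}

For open $a$ we have $a\le(\neg a)'$. Hence for all open $a,b$,
\begin{equation}\label{normal}
a\wedge b'=a\wedge(\neg a\vee b)'.
\end{equation}

\begin{definition}
An \emph{\textbf{FSTB}-lattice} is a Heyting algebra $H$ with an operation $\Box$ preserving finite meets and an operation $\dia$ preserving finite joins such that
\begin{gather*}
\dia x\to\Box y\le\Box(x\to y),\qquad \dia(x\to y)\le\Box x\to\dia y,\\
\Box x\le x\le\dia x,\qquad \dia\Box x\le x\le\Box\dia x.
\end{gather*}
The fixpoints of the closure operator $\Box\dia$ form a fundamental lattice $\rho H$, with the meet of $H$, the join $\Box\dia(a\vee b)$, and the negation $\neg a:=\Box(a\to0)$ \citep[\S4]{HM}.
\end{definition}

In both cases $\rho$ commutes with products and ultraproducts, and it preserves embeddings and surjections. We write $\Var(\mathcal K)$ for the variety generated by $\mathcal K$, and s.i.\ for ``subdirectly irreducible.'' All of our algebras have lattice reducts, so the following applies to them.

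\begin{fact}[\citealt{Jonsson}]\label{jon}
Every s.i.\ member of $\Var(\mathcal K)$ is a homomorphic image of a subalgebra of an ultraproduct of members of $\mathcal K$. In particular, it satisfies every positive universal sentence true in $\mathcal K$.
\end{fact}

\subsection{Logics}

A \emph{superfundamental logic} is the set $\Log(\mathcal K)$ of sequents $\varphi\vdash\psi$, in countably many variables, that are valid as inequalities in some class $\mathcal K$ of fundamental lattices. The least one is $\mathsf F$. Extensions of $\mathsf{OS4}$ and of $\mathsf{FSTB}$ are obtained in the same way from \textbf{OS4}-lattices and \textbf{FSTB}-lattices. Thus logics correspond dually to varieties. Between logics, $\oplus$ denotes the join. Theorems~\ref{A} and~\ref{D} are trivial for the inconsistent logic, and we ignore that case.

Let $F_{\mathsf L}$ be the free lattice on countably many generators in the variety of $\mathsf L$. The \emph{admissible rules} of $\mathsf L$ are the quasi-identities true in $F_{\mathsf L}$. Their models form the least class that contains $F_{\mathsf L}$ and is closed under isomorphisms, subalgebras, products, and ultraproducts \citep[Thm.~V.2.25]{BS}.

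Both translations commute with $\top$ and $\wedge$. Their other clauses are
\begin{align*}
\mu(p)&=\Box p,&\mu(\varphi\vee\psi)&=\mu(\varphi)\vee\mu(\psi),&\mu(\neg\varphi)&=\Box\neg\mu(\varphi),\\
\gamma(p)&=\Box\dia p,&\gamma(\varphi\vee\psi)&=\Box\dia(\gamma(\varphi)\vee\gamma(\psi)),&\gamma(\neg\varphi)&=\Box\neg\gamma(\varphi),
\end{align*}
where $\neg$ on the right is interpreted by $x'$ and by $x\to0$, respectively. Let $\tau$ be $\mu$ or $\gamma$, and let $A$ be a modal algebra of the matching kind. The values of $\tau(p)$ range exactly over $\rho A$, so induction on formulas gives
\begin{equation}\label{transfer}
A\text{ validates }\tau(\varphi)\vdash\tau(\psi)\quad\text{iff}\quad\rho A\text{ validates }\varphi\vdash\psi.
\end{equation}
The translation $\tau$ of $\mathsf L$ into a modal logic $\mathsf M$ is \emph{faithful} if $\varphi\vdash_{\mathsf L}\psi$ implies $\tau(\varphi)\vdash_{\mathsf M}\tau(\psi)$, and \emph{full} if the converse holds. If it is both, then $\mathsf M$ is an \emph{orthomodal companion} (for $\mu$) or an \emph{$\mathsf{FSTB}$-companion} (for $\gamma$) of $\mathsf L$. By \eqref{transfer}, $\Log(\mathcal K)$ is a companion of $\mathsf L$ iff $\rho\mathcal K=\{\rho A\mid A\in\mathcal K\}$ generates the variety of $\mathsf L$.

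\subsection{Frames}

An \emph{\textbf{FSTB}-frame} is a nonempty set $X$ with a preorder $\preccurlyeq$ and a reflexive symmetric relation $\cmp$ such that $y\preccurlyeq x\cmp z$ implies $y\cmp w\preccurlyeq z$ for some $w$. For $W\subseteq X$, let $W^c$ be its complement, $W^\perp$ the set of points $\cmp$-related to no member of $W$, and $i(W)$ the largest $\preccurlyeq$-downset included in $W$.

\begin{fact}[\citealt{HM}, Lemma~4.4]\label{complex}
The $\preccurlyeq$-downsets of an \textbf{FSTB}-frame form an \textbf{FSTB}-lattice, with
\[U\to V=i(U^c\cup V),\qquad\dia U=(U^\perp)^c,\qquad\Box U=i((U^c)^\perp).\]
\end{fact}

For any reflexive symmetric $\cmp$, the sets of the form $W^\perp$ form an ortholattice under intersection and $(\cdot)^\perp$ \citep{Birkhoff}.

\section{Translating Superfundamental Logics}\label{secA}

In this section we fix a nontrivial fundamental lattice $L$ and construct modal algebras $A$ of both kinds with $\rho A\cong L$. A single value of the parameter $Y$ below would suffice for Theorem~\ref{A}. We will vary it in Sections~\ref{secB} and~\ref{secD}.

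\subsection{Frames of Pairs}

Order $L^2$ by $(c,d)\sqsubseteq(a,b)$ iff $c\le a$ and $b\le d$. It helps to think of $(a,b)$ as a name for the element $a\wedge b'$ of the ortholattice under construction.

\begin{definition}
A pair $(a,b)$ is \emph{proper} if $\neg a\le b$ and $a\nleq b$. A \emph{selector} is a $\sqsubseteq$-upset $Y\subseteq L^2$ that includes $\{1\}\times L$. Given a selector $Y$, let $X$ be the set of proper pairs $(a,b)$ such that $(a,b)\in Y$ or $b=\neg a$. For points of $X$, put
\[(a,b)\cmp(c,d)\quad\text{iff}\quad a\nleq d\text{ and }c\nleq b.\]
For arbitrary $a,b\in L$, let $[a,b]=\{x\in X\mid x\sqsubseteq(a,b)\}$ and $\wh a=[a,0]$. Let $\mathcal B$ be the Boolean algebra of subsets of $X$ generated by the sets $[a,b]$.
\end{definition}

The relation $\cmp$ is reflexive and symmetric. The set $X$ contains $(a,\neg a)$ for each $a\ne0$, and $(1,b)$ for each $b\ne1$. We have $[a,b]\cap[c,d]=[a\wedge c,b\vee d]$ and, for $(a,b)\in X$,
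\begin{equation}\label{point}
\{(a,b)\}^\perp=[1,a]\cup\wh b.
\end{equation}
It follows that $x\sqsubseteq y$ implies $\{y\}^\perp\subseteq\{x\}^\perp$, and that every $W^\perp$ is a $\sqsubseteq$-downset.

\begin{lemma}\label{basic}
Let $a,b\in L$.
\begin{enumerate}
\item $\wh a\subseteq\wh b$ iff $a\le b$. Moreover, $\wh a^\perp=[1,a]$ and $[1,a]^\perp=\wh a$.
\item If $(a,b)\notin Y$, then $[a,b]=\wh{a\wedge\neg b}$.
\item If $[a,b]$ is nonempty, then it has a $\sqsubseteq$-greatest element.
\item For each $W\in\mathcal B$, there is a finite $Z\subseteq X$ with $W^\perp=Z^\perp$. Consequently, $W^\perp\in\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, we have $\wh0=[1,1]=\varnothing$ and $\wh1=[1,0]=X$. If $a\ne0$, then $(a,\neg a)$ is the greatest element of $\wh a$, since $(c,d)\in\wh a$ implies $\neg a\le\neg c\le d$. This gives the first claim, and by \eqref{point} it gives $\wh a^\perp=[1,a]\cup\wh{\neg a}$. If $(c,d)\in\wh{\neg a}$, then $a\le\neg c\le d$, so this union is $[1,a]$. If $a\ne1$, then $(1,a)$ is the greatest element of $[1,a]$, so $[1,a]^\perp=[1,1]\cup\wh a=\wh a$.

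For part 2, a point $(c,d)\in[a,b]$ cannot lie in the upset $Y$. So $d=\neg c$, whence $b\le\neg c$ and $c\le a\wedge\neg b$. Conversely, if $(c,d)\in X$ and $c\le a\wedge\neg b$, then $b\le\neg c\le d$.

For part 3, since $[a,b]=[a,\neg a\vee b]$, we may assume $\neg a\le b$. As $[a,b]$ is nonempty, $(a,b)$ is then proper. If $(a,b)\in Y$, it is itself the greatest element. Otherwise $[a,b]=\wh m$ for some $m\ne0$ by part 2, and $(m,\neg m)$ is the greatest element.

For part 4, write $W$ as a finite union of nonempty sets $[a,b]\setminus D$, where each $D$ is a finite union of sets $[c,d]$. Since $D$ is a $\sqsubseteq$-downset that does not include $[a,b]$, it omits the greatest element of $[a,b]$. Let $Z$ consist of these greatest elements. Then $Z\subseteq W$ and every point of $W$ lies below a point of $Z$, so $W^\perp=Z^\perp$. This set is in $\mathcal B$ by \eqref{point}.
\end{proof}

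\subsection{From Fundamental Lattices to \textbf{OS4}-Lattices}

Let $O_Y(L)=\{W^\perp\mid W\in\mathcal B\}$. This family is closed under finite intersections and, by Lemma~\ref{basic}.4, under $(\cdot)^\perp$. So it is an ortholattice. By Lemma~\ref{basic}.1, it contains every $\wh a$.

\begin{theorem}\label{repO}
Each $W\in O_Y(L)$ includes a largest set of the form $\wh c$. If $\Box W$ is defined to be this set, then $O_Y(L)$ is an \textbf{OS4}-lattice and $a\mapsto\wh a$ is an isomorphism from $L$ onto $\rho O_Y(L)$. Identifying $a$ with $\wh a$, we also have:
\begin{enumerate}
\item if $(a,b)\notin Y$, then $a\wedge b'=a\wedge\neg b$;
\item if $(a,b)\in Y$ is proper, then $\Box(a'\vee b)=b$, and $(a\wedge b')\vee x=(a\vee x)\wedge(b'\vee x)$ for all $x\in O_Y(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $W=Z^\perp$ with $Z$ finite. Then
\[\wh c\subseteq Z^\perp\iff Z\subseteq\wh c^\perp=[1,c]\iff c\le\bigwedge\{b\mid(a,b)\in Z\text{ for some }a\}.\]
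This finite meet determines $\Box W$. Clearly $\Box\Box W=\Box W\subseteq W$. Since the sets $\wh c$ are closed under finite intersections, $\Box$ preserves finite meets. By Lemma~\ref{basic}.1, $a\mapsto\wh a$ is an order isomorphism onto the open elements. It preserves negation, because $\wh c\subseteq\wh a^\perp=[1,a]$ iff $a\le\neg c$ iff $c\le\neg a$.

The element $a\wedge b'$ is the set $[a,b]$, so part 1 is Lemma~\ref{basic}.2. In part 2, $(a,b)$ is the greatest element of $[a,b]$, so $a'\vee b=\{(a,b)\}^\perp$. The displayed equivalence then gives $\Box(a'\vee b)=b$. By \eqref{point}, $a'\vee b$ is the set-theoretic union of $a'$ and $b$. Hence $(a'\vee b)\wedge x'=(a'\wedge x')\vee(b\wedge x')$, and taking complements gives the last claim.
\end{proof}

\subsection{From Fundamental Lattices to \textbf{FSTB}-Lattices}

Define $\pi:X\to X$ by $\pi(a,b)=(a,\neg a)$, and put $y\preccurlyeq x$ iff $y\in\{x,\pi(x)\}$. This is a preorder, since $\pi$ is idempotent. If $y\preccurlyeq x\cmp z$, then $x\sqsubseteq y$ and hence $y\cmp z$. So $(X,\preccurlyeq,\cmp)$ is an \textbf{FSTB}-frame. Let $H_Y(L)$ be the set of $\preccurlyeq$-downsets that belong to $\mathcal B$.

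To compare the two constructions, for $a,b\in\rho A$ we define
\[a\Rightarrow b=\begin{cases}\Box(a'\vee b)&\text{if $A$ is an \textbf{OS4}-lattice},\\ \Box(a\to\dia b)&\text{if $A$ is an \textbf{FSTB}-lattice}.\end{cases}\]

\begin{theorem}\label{repH}
$H_Y(L)$ is an \textbf{FSTB}-lattice validating $\mathsf G_3$, and $a\mapsto\wh a$ is an isomorphism from $L$ onto $\rho H_Y(L)$. Moreover, $\wh a\Rightarrow\wh b$ is the same set in $H_Y(L)$ as in $O_Y(L)$.
\end{theorem}

\begin{proof}
We have $\pi^{-1}[a,b]=\wh{a\wedge\neg b}$, so $\mathcal B$ is closed under $\pi^{-1}$. As $i(W)=W\cap\pi^{-1}W$, it is closed under $i$. It is closed under $(\cdot)^\perp$ by Lemma~\ref{basic}.4. Hence $H_Y(L)$ is a subalgebra of the algebra in Fact~\ref{complex}. Every principal $\preccurlyeq$-downset is a chain with at most two points, so $\mathsf G_3$ is valid.

Write $\Box_O$ for the box of $O_Y(L)$. Any $W\in O_Y(L)$ is a $\sqsubseteq$-downset, so
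\[(c,d)\in i(W)\iff(c,\neg c)\in W\iff\wh c\subseteq W\iff(c,d)\in\Box_OW.\]
Thus, for $U\in H_Y(L)$,
\[\Box U=\Box_O((U^c)^\perp)\qquad\text{and}\qquad\Box\dia U=\Box_O(U^{\perp\perp}).\]
Since $\pi^{-1}\wh a=\wh a$, both $\wh a$ and its complement belong to $H_Y(L)$. By the second equation, the fixpoints of $\Box\dia$ are exactly the sets $\wh a$. By the first,
\begin{align*}
\Box(\wh a\to\varnothing)&=\Box((\wh a)^c)=\Box_O(\wh a^\perp)=\wh{\neg a},\\
\Box(\wh a\to\dia\wh b)&=\Box((\wh a)^c\cup\dia\wh b)=\Box_O((\wh a\cap\wh b^\perp)^\perp).
\end{align*}
These two lines give the preservation of negation and the claim about $\Rightarrow$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Faithfulness holds by the definitions of $\mu^*$ and $\gamma^*$. Suppose $\varphi\nvdash_{\mathsf L}\psi$. Choose a lattice $L$ that validates $\mathsf L$ and refutes $\varphi\vdash\psi$, and let $Y=L^2$. By \eqref{transfer} and Theorem~\ref{repO}, $O_Y(L)$ validates $\mu^*(\mathsf L)$ and refutes $\mu(\varphi)\vdash\mu(\psi)$. By \eqref{transfer} and Theorem~\ref{repH}, $H_Y(L)$ validates $\gamma^*(\mathsf L)\oplus\mathsf G_3$ and refutes $\gamma(\varphi)\vdash\gamma(\psi)$.
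\end{proof}

The base $\mathsf G_3$ in Theorem~\ref{A} cannot be strengthened. Its only consistent proper extension is classical logic, and if $H$ is Boolean, then $\neg\neg a=\Box\dia a=a$ throughout $\rho H$.

\section{Maximal Companions of Fundamental Logic}\label{secB}

We now use different selectors to obtain companions of $\mathsf F$ that cannot be combined. The selectors are defined from a numerical invariant, based on terms modeled on the identities of \citet{Lee} for pseudocomplemented distributive lattices.

\subsection{Covers}

\begin{definition}
For $k\ge2$, a \emph{$k$-cover} in a fundamental lattice is an element $\neg a_1\vee\dots\vee\neg a_k$, where $a_i\le\neg a_j$ whenever $i\ne j$.
\end{definition}

For such $a_i$ and $i\ne j$, we have $\neg\neg a_i\le\neg a_j$ and so $\neg\neg a_i\wedge\neg\neg a_j=0$. In particular, covers are dense. The $k$-covers are exactly the values of the formula
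\[s_k(p_1,\dots,p_k)=\bigvee_i\neg\Big(p_i\wedge\bigwedge_{j\ne i}\neg p_j\Big).\]

\begin{lemma}\label{kappa}
There are a fundamental lattice $K$ with $\Log(K)=\mathsf F$ and a monotone map $\kappa:K\to\{1,2,\dots,\infty\}$ such that $\kappa(1)=\infty$ and $\kappa(u)=k$ for every $k$-cover $u\ne1$.
\end{lemma}

\begin{proof}
Let $K$ consist of the pairs $(a,I)$ in which $a\in F_{\mathsf F}$ and $I$ is a nonempty downset of $F_{\mathsf F}$ included in ${\downarrow}a$. Meets and joins are computed coordinatewise, using $\cap$ and $\cup$ in the second coordinate. Put $\neg(a,I)=(\neg a,{\downarrow}\neg a)$. Then $(a,I)\le\neg(b,J)$ iff $a\le\neg b$, and $(a,I)\wedge\neg(a,I)=(0,\{0\})$. So $K$ is a fundamental lattice. It maps onto $F_{\mathsf F}$, so its logic is $\mathsf F$.

Suppose that a $j$-cover $\bigvee_i\neg v_i$ lies below a $k$-cover $u=\bigvee_l\neg w_l$ in $K$, with $j>k$. A principal downset included in a union of downsets is included in one of them. Applying this in the second coordinate, each $\neg v_i$ lies below some $\neg w_l$. Two distinct indices $i_1,i_2$ must share the same $l$. Then $w_l\le\neg\neg v_{i_1}\wedge\neg\neg v_{i_2}=0$, so $u=1$.

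Hence we may let $\kappa(u)$ be the supremum of those $j\ge2$ such that some $j$-cover lies below $u$, and $1$ if there are none.
\end{proof}

\begin{lemma}\label{delta}
For each $n\ge2$, the following sequent, in which all variables are distinct, is not in $\mathsf F$:
\[\delta_n:\qquad s_{2n}(\vec p)\wedge(s_n(\vec q)\vee r)\ \vdash\ s_n(\vec q)\vee(s_{2n}(\vec p)\wedge r).\]
\end{lemma}

\begin{proof}
Let $B$ be a Boolean algebra with $2n$ atoms and top $e$. To $(B\oplus1)^2$ add an element $z$ whose only strict upper bound is $(1,1)$ and whose strict lower bounds are the elements $\le(e,e)$. The result is a lattice with $(B\oplus1)^2$ as a sublattice. Put $\neg z=0$. Since $z\le\neg x$ iff $x=0$, we obtain a fundamental lattice.

Using the atoms of the first factor, we see that $a=(e,1)$ is a $2n$-cover. Using $n$ atoms of the second, we see that $b=(1,e)$ is an $n$-cover. But $a\wedge(b\vee z)=a\nleq b=b\vee(a\wedge z)$.
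\end{proof}

\subsection{Incompatible Companions}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $K$ and $\kappa$ from Lemma~\ref{kappa}. For $S\subseteq\{2,3,\dots\}$, let $f_S(n)$ be $2n+1$ if $n\in S$ and $2n$ otherwise, with $f_S(\infty)=\infty$. Both $f_S$ and $\kappa$ are monotone, so
\[Y_S=\{(a,b)\in K^2\mid\kappa(a)\ge f_S(\kappa(b))\}\]
is a selector. Let $A_S$ be $O_{Y_S}(K)$ in the orthomodal case and $H_{Y_S}(K)$ in the $\mathsf{FSTB}$ case. By Theorems~\ref{repO} and~\ref{repH}, $\Log(A_S)$ is a companion of $\mathsf F$. Consider the following statements about a modal algebra $A$, in which $a$ ranges over the $2n$-covers and $b$ over the $n$-covers of $\rho A$:
\[\alpha_n:\quad a=1\ \text{ or }\ (a\Rightarrow b)=1;\qquad\qquad\beta_n:\quad a\wedge(a\Rightarrow b)\le b.\]
Substituting the translations of $s_{2n}$ and $s_n$ for $a$ and $b$ turns both into positive universal sentences.

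If $n\in S$, then $A_S$ satisfies $\alpha_n$. Indeed, if $a\ne1$, then $\kappa(a)=2n<f_S(n)\le f_S(\kappa(b))$, so $(a,b)\notin Y_S$. Theorem~\ref{repO}.1 and the density of $b$ give $(a\Rightarrow b)=\neg(a\wedge\neg b)=1$.

If $n\notin S$, then $A_S$ satisfies $\beta_n$. This is clear when $a\le b$. Otherwise $(a,b)$ is proper, since $a$ is dense. Also $b\ne1$, so $\kappa(a)\ge2n=f_S(\kappa(b))$. Theorem~\ref{repO}.2 gives $(a\Rightarrow b)=b$.

Now let $S\ne T$, say with $n\in S\setminus T$. By Fact~\ref{jon}, every s.i.\ member $A$ of $\Var(A_S)\cap\Var(A_T)$ satisfies both $\alpha_n$ and $\beta_n$. So for all $a,b$ as above, $a=1$ or $a\le b$. In either case $a\wedge(b\vee c)\le b\vee(a\wedge c)$ holds in $\rho A$ for every $c$. Thus $\Log(A_S)\oplus\Log(A_T)$ contains the translation of $\delta_n$. By Lemma~\ref{delta}, no companion of $\mathsf F$ includes both $\Log(A_S)$ and $\Log(A_T)$.

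Since equational derivations are finite, the union of a chain of companions is a companion. By Zorn's lemma, each $\Log(A_S)$ extends to a maximal companion, and we have just shown that these are distinct for distinct $S$. As the language is countable, there are at most $2^{\aleph_0}$ logics in all.
\end{proof}

\section{The Failure of the Blok-Esakia Isomorphism}\label{secC}

Theorem~\ref{B} leaves open that one of the maximal companions could play the role of $\mathsf{Grz}$. We exclude this by a dichotomy. Above any base logic, either classical logic has two companions, or two different logics with excluded middle have the same image.

\begin{lemma}\label{nine}
There is a fundamental lattice that validates $\top\vdash p\vee\neg p$ and refutes
\[\varepsilon:\qquad\neg\neg(\neg p\vee\neg q)\vdash\neg p\vee\neg q.\]
\end{lemma}

\begin{proof}
In the Boolean algebra with atoms $a,b,c$, insert a new element $u$ with $a,b<u<\neg c$, and put $\neg u=c$. This is a nine-element lattice. For each old element $x$, we have $u\le\neg x$ iff $\neg c\le\neg x$ iff $x\le\neg u$. Moreover, $x\wedge\neg x=0$ and $x\vee\neg x=1$ for all $x$, including $u$. But the join $u$ of the regular elements $a$ and $b$ is not regular.
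\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix $\mathsf M$ and write $G(\mathsf L)=\mathsf M\oplus\mu^*(\mathsf L)$.

Suppose first that some \textbf{OS4}-lattice $O$ validating $\mathsf M$ has a regular $r\in\rho O$ with $r\vee\neg r=1$ and $r'\ne\neg r$. Let
\[S=\{0,\ r,\ (\neg r)',\ \neg r,\ r',\ 1\}.\]
We have chains $r\le(\neg r)'$ and $\neg r\le r'$. An element of the first and an element of the second have join $1$ and meet $0$. Also $\Box(r')=\neg r$ and $\Box((\neg r)')=r$. So $S$ is a subalgebra of $O$ that refutes $p\vdash\Box p$, and $\rho S=\{0,r,\neg r,1\}$ is Boolean.

Let $\mathsf N$ be the logic of the subalgebra $\{0,1\}$. It extends $\mathsf M$ and contains $p\vdash\Box p$. If $\mathsf N=G(\mathsf L)$, then $\mathsf L$ is valid in the two-element Boolean algebra and hence in $\rho S$. Then $S$ validates $G(\mathsf L)=\mathsf N$, a contradiction. So $G$ is not surjective.

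Suppose instead that there are no such $O$ and $r$. Let $\mathsf{FEM}=\mathsf F\oplus(\top\vdash p\vee\neg p)$. In any $O$ validating $G(\mathsf{FEM})$, we have $r'=\neg r$ for every regular $r\in\rho O$. For open $a,b$, the open element $\neg a\vee\neg b$ therefore equals $(\neg\neg a\wedge\neg\neg b)'$. So it equals $\neg(\neg\neg a\wedge\neg\neg b)$ and is regular. Thus $G(\mathsf{FEM})=G(\mathsf{FEM}\oplus\varepsilon)$, and by Lemma~\ref{nine}, $G$ is not injective.
\end{proof}

\section{Logics with a Greatest Companion}\label{secD}

From now on, ``companion'' means ``orthomodal companion.'' The s.i.\ algebras for a greatest companion must satisfy both alternatives of Theorem~\ref{repO} at once. We first describe the lattices for which this is possible. We then attach to each of them a distinguished \textbf{OS4}-lattice, and determine when no companion can avoid it.

\subsection{Tame Lattices}

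\begin{definition}\label{tame}
A fundamental lattice is \emph{tame} if for every proper pair $(a,b)$ with $a\ne1$, and every $c$,
\[\text{(t1)}\quad\neg(a\wedge\neg b)=b,\qquad\qquad\text{(t2)}\quad(a\wedge\neg b)\vee c=(a\vee c)\wedge(\neg b\vee c).\]
A homomorphism of fundamental lattices is \emph{tight} if it sends proper pairs to proper pairs.
\end{definition}

To quantify over proper pairs, one can substitute $\neg a\vee d$ for $b$ and add the disjunct $a\le\neg a\vee d$. Hence tameness is a positive universal condition. Note also that a tight homomorphism is injective on dense elements, since for dense $a$ the pair $(a,b)$ is proper iff $a\nleq b$.

\begin{lemma}\label{types}
Every ortholattice is tame. Every nontrivial tame lattice $L$ is of one of two types:
\begin{enumerate}
\item[(I)] $a\vee\neg a=1$ for all $a$, and $\neg a\vee c$ is regular whenever $a\ne1$;
\item[(II)] $L=A\oplus1$ for an ortholattice $A$.
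\end{enumerate}
\end{lemma}

\begin{proof}
In an ortholattice, $\neg a\le b$ implies $\neg b\le a$, which makes (t1) and (t2) trivial.

Let $L$ be tame. If $1$ is its only dense element, then excluded middle holds. For $a\ne1$ and $b=\neg a\vee c$, either $a\le b$, so that $b=1$, or $b$ is regular by (t1). So $L$ is of type I.

Otherwise, let $e\ne1$ be dense. For $b\ngeq e$, (t1) gives $b=\neg(e\wedge\neg b)$. Such a $b$ cannot be dense, since it would then equal $1$. So $e$ is the least dense element. As this applies to every dense element other than $1$, the only dense elements are $e$ and $1$. The same equation shows that all non-dense elements are regular. If $c\ne0$ is not dense, then neither $\neg c$ nor $e\wedge c$ is dense. Taking $b=\neg c$ gives $\neg c=\neg(e\wedge c)$, and regularity gives $c=e\wedge c$.

Hence $L={\downarrow}e\cup\{1\}$, and $\neg$ is an involution on $L\setminus\{0,e,1\}$. So $A={\downarrow}e$ is an ortholattice under $c^*=e\wedge\neg c$, and $L=A\oplus1$.
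\end{proof}

\begin{lemma}\label{dich}
If $K$ is tame and $h:K\to L$ is a surjective homomorphism, then $h$ is tight or $L$ is an ortholattice.
\end{lemma}

\begin{proof}
Suppose $(a,b)$ is proper and $h(a)\le h(b)$. Then $b\ne1$ and $h(b)=1$. The latter is immediate if $a=1$, and it follows from (t1) otherwise. Given $c\in K$, let $d=\neg b\vee c$, so that $h(d)=h(c)$. Either $b\le d$, in which case $h(c)=1$, or $d$ is regular by (t1) for $(b,d)$. In both cases $h(c)$ is regular.
\end{proof}

\subsection{Cores}

\begin{definition}
An \textbf{OS4}-lattice is \emph{thin} if each of its elements is open or closed, and $a\wedge b'=a\wedge\neg b$ for all open $a,b$ with $a\ne1$. A \emph{core} is a thin \textbf{OS4}-lattice $T$ such that $\rho T$ is tame and, for every regular $r\in\rho T$,
\begin{equation}\label{star}
(r\vee\neg r)\wedge r'=\neg r.
\end{equation}
\end{definition}

Both notions are positive universal. If $T$ is a core and $\rho T$ is of type I, then \eqref{star} says that $r'=\neg r$ for all regular $r$.

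For a nontrivial fundamental lattice $L$, write $D(L)$ for $O_Y(L)$ with $Y=\{1\}\times L$. Here the sets $\{x\}^\perp$ are of the form $\wh b^\perp$ or $\wh a$, so every element of $D(L)$ has the form $a\wedge b'$. By Theorem~\ref{repO}.1, $D(L)$ is thin.

\begin{lemma}\label{exist}
For every nontrivial tame lattice $L$, there is a core $C(L)$ with $\rho C(L)\cong L$.
\end{lemma}

\begin{proof}
For type II, take $C(L)=D(L)$. Equation \eqref{star} is trivial for $r\in\{0,1\}$. For other regular $r$ we have $r\vee\neg r\ne1$, so it follows from thinness.

For type I, consider the sets $\{\neg r,r'\}\subseteq D(L)$ for regular $r$. Both members are sent to $\neg r$ by $\Box$, so these sets are pairwise disjoint. Together with singletons, they are the classes of an equivalence relation $\theta$ that respects $\Box$ and does not identify distinct open elements. Complementation sends the class for $r$ to the class for $\neg r$.

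To check meets, we may assume $r\ne0$, since the class for $0$ is a singleton. For open $b\ne1$, thinness gives $b\wedge r'=b\wedge\neg r$. For a closed element $b'$, we have
\[\neg r\wedge b'=\neg(r\vee b)\qquad\text{and}\qquad r'\wedge b'=(r\vee b)'.\]
These are $\theta$-related, because $r\vee b=\neg(\neg r)\vee b$ is regular by (I). So $\theta$ is a congruence, and $C(L)=D(L)/\theta$ is the required core.
\end{proof}

We identify $\rho C(L)$ with $L$.

\begin{lemma}\label{core}
Let $T$ be a nontrivial core, and let $a,b,a_i,b_i$ be open elements of $T$.
\begin{enumerate}
\item If $(a,b)$ is proper, then $\dia(a\wedge b')=b'$.
\item If $(a_1,b_1)$ and $(a_2,b_2)$ are proper, then $(a_1\wedge b_1')\vee(a_2\wedge b_2')=(a_1\vee a_2)\wedge(b_1\wedge b_2)'$.
\item If $a\vee b=1$, $\neg a\le b$, and $\neg b\le a$, then $a'\le b$.
\item A homomorphism on $T$ that is injective on $\rho T$ is injective. Hence if $\rho T$ is s.i., so is $T$.
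\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is trivial for $a=1$. For $a\ne1$, thinness and (t1) give $\dia(a\wedge b')=(\neg(a\wedge\neg b))'=b'$.

For part 2, note that $b_1,b_2\ne1$. If $a_1=a_2=1$, the claim is De Morgan's law. If, say, $a_1=1\ne a_2$, then by thinness and (t1), the complement of the left side is
\[b_1\wedge(a_2\wedge\neg b_2)'=b_1\wedge\neg(a_2\wedge\neg b_2)=b_1\wedge b_2,\]
as required. Now let $a_1,a_2\ne1$, so that the left side is $(a_1\wedge\neg b_1)\vee(a_2\wedge\neg b_2)$. In type II, the $a_i$ and $b_i$ lie in $A$, with $b_i^*\le a_i$ and $a_1\vee a_2\ne1$. By thinness, both sides equal $b_1^*\vee b_2^*$. In type I, three applications of (t2) turn the left side into
\[(a_1\vee a_2)\wedge(a_1\vee\neg b_2)\wedge(\neg b_1\vee a_2)\wedge(\neg b_1\vee\neg b_2).\]
The element $a_1\vee\neg b_2$ is regular by (I), so $\neg b_1\le\neg\neg a_1\le a_1\vee\neg b_2$. Thus the second term lies above the fourth, and by symmetry so does the third. The $b_i$ are regular by (t1), so the fourth term is $b_1'\vee b_2'=(b_1\wedge b_2)'$.

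Part 3 is trivial if $a=1$ or $b=1$, and this covers type II. In type I with $b\ne1$, the element $a=\neg b\vee a$ is regular, so $a'=\neg a\le b$.

For part 4, such a homomorphism $f$ is also injective on closed elements. It remains to consider $f(a')=f(b)$ with $a,b$ open. Then $f(a\vee b)=1$, $f(\neg a)=f(b)$, and $f(\neg b)=f(a)$. So $a\vee b=1$, $\neg a=b$, and $\neg b=a$, and part 3 gives $a'\le b=\neg a\le a'$. It follows that every congruence of $T$ other than equality restricts to a congruence of $\rho T$ other than equality, which gives the last claim.
\end{proof}

The next lemma allows us to recover a core from an arbitrary \textbf{OS4}-lattice, given only information about its open elements.

\begin{lemma}\label{ext}
Let $O$ be an \textbf{OS4}-lattice, $K$ a subalgebra of $\rho O$, and $h:K\to L$ a homomorphism onto a nontrivial tame lattice. If $h$ is tight or $L$ is an ortholattice, then $h$ extends to a homomorphism from the subalgebra of $O$ generated by $K$ onto $C(L)$.
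\end{lemma}

\begin{proof}
Let $S$ be the subalgebra of $O\times C(L)$ generated by the graph of $h$. It projects onto $C(L)$, since $C(L)$ is thin. So it suffices to show that $S$ is the graph of a function. Say that $(a,b)\in K^2$ is a \emph{witness} for $(x,y)$ if
\[x\le a\wedge b'\qquad\text{and}\qquad y=h(a)\wedge h(b)'.\]
We claim that every member of $S$ has a witness. By pushing complements inward, we see that $S$ is generated under $\wedge,\vee,\Box,\dia$ by the pairs $(a,h(a))$ and $(b',h(b)')$. We argue by induction on this generation.

Suppose $h$ is tight. The generators have witnesses $(a,0)$ and $(1,b)$. By \eqref{normal}, any witness can be replaced by one with $\neg a\le b$. If then $a\le b$, the pair witnessed is $(0,0)$, on which the four operations act trivially. Otherwise $(a,b)$ is proper, and so is $(h(a),h(b))$ by tightness. In that case we obtain witnesses as follows:
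\[
\begin{array}{c|cccc}
\text{operation}&\wedge&\vee&\Box&\dia\\\hline
\text{witness}&(a_1\wedge a_2,\,b_1\vee b_2)&(a_1\vee a_2,\,b_1\wedge b_2)&(a\wedge\neg b,\,0)&(1,b)
\end{array}
\]
The required inequalities in $O$ hold by monotonicity. The required equations in $C(L)$ are immediate for $\wedge$ and $\Box$. For $\vee$ and $\dia$, they are parts 2 and 1 of Lemma~\ref{core}.

Suppose instead that $L$ is an ortholattice. By \eqref{star}, $\Box$ and $\dia$ are the identity on $C(L)$. We use only witnesses of the form $(1,b)$. The generators have witnesses $(1,\neg a)$ and $(1,b)$. Meets and joins have witnesses $(1,b_1\vee b_2)$ and $(1,b_1\wedge b_2)$. Applying $\Box$ or $\dia$ leaves a witness unchanged. This proves the claim.

Now let $(x,y_1),(x,y_2)\in S$. Take a witness $(a_1,b_1)$ for $(x',y_1')$ and a witness $(a_2,b_2)$ for $(x,y_2)$. Then $a_1'\vee b_1\le x\le a_2\wedge b_2'$. This gives
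\[b_1\le a_2,\qquad b_1\le\neg b_2,\qquad b_2\le a_1.\]
It also gives $a_1'\le a_2$, from which
\[a_1\vee a_2=1,\qquad\neg a_1\le a_2,\qquad\neg a_2\le a_1.\]
These six relations hold in $K$, so $h$ preserves them. By Lemma~\ref{core}.3, the last three yield $h(a_1)'\le h(a_2)$. Together with the first three, this shows that
\[y_1=h(a_1)'\vee h(b_1)\le h(a_2)\wedge h(b_2)'=y_2.\]
By symmetry, $y_1=y_2$.
\end{proof}

\begin{corollary}\label{forced}
Let $\mathbb U$ be a variety of \textbf{OS4}-lattices such that $\rho O$ is tame for each s.i.\ $O\in\mathbb U$. Then each s.i.\ $L\in\Var(\rho\mathbb U)$ is tame, and $C(L)\in\mathbb U$.
\end{corollary}

\begin{proof}
The variety $\Var(\rho\mathbb U)$ is generated by the lattices $\rho O$ for s.i.\ $O\in\mathbb U$. By Fact~\ref{jon}, $L$ is a homomorphic image of a subalgebra $K$ of $\rho O_1$, where $O_1$ is an ultraproduct of such $O$. Both $K$ and $L$ are tame, so Lemmas~\ref{dich} and~\ref{ext} apply.
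\end{proof}

\subsection{The Characterization}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\mathbb V$ be the variety of $\mathsf L$, and let $F=F_{\mathsf L}$.

\medskip\noindent\emph{Sufficiency.}
Assume $(\dagger)$. Then every s.i.\ member of $\mathbb V$ is tame, and the logic of
\[\mathbb U_0=\Var\{C(L)\mid L\in\mathbb V\text{ is s.i.}\}\]
is a companion of $\mathsf L$. Let $\mathbb U$ be the variety of any companion, and let $\mathcal Q$ be the class of lattices that embed into some $\rho O$ with $O\in\mathbb U$. This class is closed under subalgebras, products, and ultraproducts, and it generates $\mathbb V$. So it contains $F$, and hence every model of the admissible rules of $\mathsf L$. Moreover, every member of $\mathbb V$ is a homomorphic image of a member of $\mathcal Q$.

Thus Lemma~\ref{ext} applies to each s.i.\ $L\in\mathbb V$, whether or not it is an ortholattice, and gives $C(L)\in\mathbb U$. So $\mathbb U_0\subseteq\mathbb U$, and $\Log(\mathbb U_0)$ is the greatest companion.

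\medskip\noindent\emph{Necessity.}
Let $\mathbb U$ be the variety of a greatest companion. By Theorem~\ref{repO},
\begin{equation}\label{below}
\mathbb U\subseteq\Var(O_Y(F))\quad\text{for every selector }Y\subseteq F^2.
\end{equation}
Let $O\in\mathbb U$ be s.i. By Fact~\ref{jon} and \eqref{below} with $Y=\{1\}\times F$, $O$ is thin. In the same way, with $Y=F^2$, the equations of Theorem~\ref{repO}.2 hold in $O$ for all proper pairs. So for proper $(a,b)$ with $a\ne1$, and open $c$, we have $\neg(a\wedge\neg b)=\Box(a'\vee b)=b$ and
\[(a\wedge\neg b)\vee c=(a\vee c)\wedge(b'\vee c)\ge(a\vee c)\wedge(\neg b\vee c).\]
The reverse inequality holds in any lattice, so $\rho O$ is tame. By Corollary~\ref{forced}, each s.i.\ $L\in\mathbb V$ is tame and has $C(L)\in\mathbb U$.

Fix such an $L$ that is not an ortholattice. If $L$ is of type I, call an element of a fundamental lattice \emph{large} when it equals $1$. If $L$ is of type II, call it \emph{large} when it is dense. Let $Y=\{(a,b)\in F^2\mid a\text{ is large}\}$, which is a selector. By Lemma~\ref{core}.4, $C(L)$ is s.i. So by \eqref{below} and Fact~\ref{jon}, there is a surjective homomorphism $h:O\to C(L)$, where $O$ is a subalgebra of an ultrapower of $O_Y(F)$.

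The lattice $K=\rho O$ validates the admissible rules of $\mathsf L$, and $h$ maps it onto $L$. Furthermore, $O$ inherits from Theorem~\ref{repO} the following universal properties, for $a,b\in K$:
\begin{enumerate}
\item[(a)] if $a$ is not large, then $a\wedge b'=a\wedge\neg b$;
\item[(b)] if $a$ is large and $a\nleq b$, then $\Box(a'\vee b)=b$.
\end{enumerate}
If $h(a)=1$ for some $a\in K$ that is not large, then (a) gives $y'=\neg y$ for all $y\in L$, which would make $L$ an ortholattice. Hence:
\begin{enumerate}
\item[(c)] if $a\in K$ and $h(a)=1$, then $a$ is large.
\end{enumerate}

In type I, $h$ is tight on $K$. For if $\neg a\le b$ and $h(a)\le h(b)$, then $h(b)=1$ by excluded middle in $L$. So $b=1$ by (c), and $(a,b)$ is not proper.

In type II, applying (c) to $\neg a$ shows that $h(a)=0$ implies $a=0$. Since $1$ is join-irreducible in $L$, it follows that
\[K_0=\{1\}\cup\{a\in K\mid h(a)\ne1\}\]
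is a subalgebra of $K$, and $h$ maps it onto $L$. Suppose $(a,b)$ is a proper pair in $K_0$ with $h(a)\le h(b)$. Then $h(b)\ge h(a)\vee\neg h(a)$, so $h(\neg b)=0$ and $b$ is dense. Hence $a\vee b$ is dense, and $a\vee b\nleq b$. By (b), $\Box((a\vee b)'\vee b)=b$. Applying $h$ and using $h(a\vee b)=h(b)$, we get $h(b)=1$. So $b=1$, contradicting properness. Thus $h$ is tight on $K_0$, and $(\dagger)$ holds.

\medskip\noindent\emph{The isomorphism.}
Suppose the greatest companion exists. By the two previous parts, its variety is $\mathbb U_0$. Let $O\in\mathbb U_0$ be s.i. By Fact~\ref{jon}, $O$ is a core, so it is generated by its open elements. Represent $\rho O$ as a subdirect product of s.i.\ lattices $L_j\in\mathbb V$. By Lemmas~\ref{dich} and~\ref{ext}, the projections extend to surjections $O\to C(L_j)$. By Lemma~\ref{core}.4, these form a subdirect representation of $O$, so $O\cong C(L_j)$ for some $j$. Thus the s.i.\ members of $\mathbb U_0$ are, up to isomorphism, the $C(L)$ for s.i.\ $L\in\mathbb V$.

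On varieties, the map in the theorem sends $\mathbb W\subseteq\mathbb V$ to $G(\mathbb W)=\{O\in\mathbb U_0\mid\rho O\in\mathbb W\}$. For s.i.\ $L\in\mathbb V$, we have $C(L)\in G(\mathbb W)$ iff $L\in\mathbb W$, so $G$ is an order embedding. If $\mathbb U_1$ is a subvariety of $\mathbb U_0$, then by Corollary~\ref{forced}, $C(L)\in\mathbb U_1$ iff $L\in\Var(\rho\mathbb U_1)$. So $\mathbb U_1$ and $G(\Var(\rho\mathbb U_1))$ have the same s.i.\ members, and $G$ is surjective.
\end{proof}

\subsection{Applications}

Condition $(\dagger)$ is vacuous for extensions of orthologic. So each of them has a greatest companion, which is obtained from $\mu^*(\mathsf L)$ by adding $p\vdash\Box p$. The situation is different for $\mathsf{IPC}^-$, the logic of pseudocomplemented distributive lattices. Let $B_n=\mathbf 2^n\oplus1$, where $\mathbf 2$ is the two-element Boolean algebra.

\begin{corollary}\label{ipc}
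An extension $\mathsf L$ of $\mathsf{IPC}^-$ has a greatest orthomodal companion iff $B_3$ does not validate $\mathsf L$. In particular, $\mathsf{IPC}^-$ has none.
\end{corollary}

\begin{proof}
The s.i.\ pseudocomplemented distributive lattices are $\mathbf 2$ and the lattices $B\oplus1$ for nontrivial Boolean $B$ \citep{Lakser}. If $B_3$ does not validate $\mathsf L$, then $(\dagger)$ concerns at most $B_1$ and $B_2$. These are tame, since in a proper pair $(a,b)$ with $a\ne1$, either $(a,b)=(e,0)$, or $b$ is regular and $\neg b\le a$. Each of them that validates $\mathsf L$ is isomorphic to a subalgebra of $F_{\mathsf L}$, namely $\{0,p\vee\neg p,1\}$ or $\{0,\neg p,\neg\neg p,\neg p\vee\neg\neg p,1\}$. So $(\dagger)$ holds.

Now suppose $B_3$ validates $\mathsf L$. We claim that the following rule is admissible, where $z=\neg(x\vee y)$:
\[\text{if }x\le\neg y\text{ and }x\vee\neg x=y\vee\neg y,\text{ then }z\vee\neg z=1.\]
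In a counterexample in $F_{\mathsf L}$, we have $z\ne0$ and, by symmetry, we may assume $x\ne0$. Maximal filters containing $x$ and $z$ give homomorphisms $f,g:F_{\mathsf L}\to\mathbf 2$ with $f(x)=g(z)=1$. Since $B_2$ validates $\mathsf L$, we can lift $(f,g)$ along the collapse to a homomorphism $k:F_{\mathsf L}\to B_2$. Then $k(x)$ is an atom and $k(y)=0$. So $k(x\vee\neg x)=e\ne1=k(y\vee\neg y)$, a contradiction.

However, any $K$ with a tight surjection $h:K\to B_3$ refutes this rule. Choose $x_0,y$ with distinct atoms as images, and let $x=x_0\wedge\neg y$. The dense elements $x\vee\neg x$ and $y\vee\neg y$ both have image $e$, so they are equal. But $h(z\vee\neg z)=e$. Hence $(\dagger)$ fails.
\end{proof}

The varieties of pseudocomplemented distributive lattices that contain $B_3$ are known to be structurally incomplete (see \citealt[Cor.~3.1]{KS}). Our last example shows that, like structural completeness, the existence of a greatest companion need not pass to extensions. So $(\dagger)$ cannot be replaced by the requirement that $\mathsf L$ contain certain axioms.

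\begin{example}
Let $MO_2$ be the six-element ortholattice with four atoms, and let $L=(MO_2\times\mathbf 2)\oplus1$. This lattice is tame for the same reason as $B_1$ and $B_2$, and it has $B_3$ as a subalgebra. Put
\[c=\neg\big((p\wedge q)\vee(p\wedge\neg q)\vee(\neg p\wedge q)\vee(\neg p\wedge\neg q)\big).\]
In $\mathbf 2$, the value of $c$ is always $0$. In $MO_2$, it is $1$ when $p,q$ are distinct non-orthogonal atoms, and $0$ otherwise. Using the collapse, we see that in $L$ the pair $(p\wedge c,q\wedge c)$ takes exactly the following values: the pair of zeros, and the pairs $((x,0),(y,0))$ with $x,y$ distinct non-orthogonal atoms.

Any pair of the second kind generates $L$. It is sent to each other such pair by an automorphism, and to the pair of zeros by the endomorphism $L\to\{0,1\}$ given by the second coordinate. Hence $p\wedge c$ and $q\wedge c$ generate a copy of $L$ in $F_{\Log(L)}$. By Fact~\ref{jon} and Lemma~\ref{dich}, $\Log(L)$ satisfies $(\dagger)$. So $\Log(L)$ has a greatest companion, whereas by Corollary~\ref{ipc}, its extension $\Log(B_3)$ does not.
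\end{example}

\section{Conclusion}\label{concl}

The Dummett-Lemmon theorem holds for fundamental logic without restriction, under both translations, because every fundamental lattice is exactly the lattice of fixpoints of a modal algebra of each kind. The Blok-Esakia theorem fails because the fundamental language does not determine how the elements $a\wedge b'$ behave. Incompatible choices can each be made conservatively, and Theorem~\ref{D} identifies the logics for which they can nevertheless be reconciled.

Two problems remain. Theorems~\ref{C} and~\ref{D} concern $\mu$ only, and we have not determined their analogues for $\gamma$. In addition, Theorem~\ref{C} concerns the map induced by the translation. It does not exclude an isomorphism, unrelated to the translation, between the lattice of superfundamental logics and the lattice of extensions of some orthomodal logic.

\end{document}
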